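\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\title{A short proof of the convex fair partition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akopyan, Avvakumov, and Karasev that, for every $m$, a planar convex body splits into $m$ convex parts having the same area and the same perimeter. The only topological input is that a self-map of a sphere commuting with a free action of $\mathbb Z/p$ is surjective. The proof also covers arbitrary continuous functions of the parts, arbitrary absolutely continuous measures, and the higher-dimensional version of the theorem.
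\end{abstract}

\maketitle

\section{Introduction}

Nandakumar and Ramana Rao asked in \cite{nr} whether a convex figure in the plane can always be cut into a prescribed number $m$ of convex pieces that agree in both area and perimeter.

For $m=2$ it suffices to rotate a halving line, and \cite{nr} also contains an argument for powers of two. The answer for $m=3$ was found in \cite{bbs}, and for all prime powers in \cite{kha} and \cite{bz}. The problem was finally solved by Akopyan, Avvakumov, and Karasev, in the following strong form.

\begin{theorem}[\cite{aak}]
\label{theorem:main}
Let $K\subset\mathbb R^2$ be a convex body, let $\mu$ be a finite nonzero absolutely continuous measure on $K$, and let $f$ be a continuous real function of a convex body contained in $K$. Then for every $m\ge 2$ there is a partition of $K$ into convex bodies $C_1,\ldots,C_m$ with
\[
\mu(C_1)=\dots=\mu(C_m)\quad\text{and}\quad f(C_1)=\dots=f(C_m).
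\]
In particular, the parts can be made equal in area and in perimeter.
\end{theorem}

Here a convex body is a compact convex set with non-empty interior, continuity refers to the Hausdorff metric, and a partition is a covering by sets with disjoint interiors. The density of $\mu$ may vanish on a part of $K$, and $f$ need not extend to degenerate convex sets.

The proof in \cite{aak} consists of a short induction over the prime factors of $m$ and a long proof of the induction step. The step uses existence, uniqueness, and continuity of weighted Voronoi partitions into parts of equal area; the polyhedral model of the configuration space from \cite{bz}, which is a pseudomanifold modulo $p$; equivariant transversality; and intersection numbers of cycles modulo $p$. In the analogous result for a segment \cite{ak} the configuration space is simpler, but the work with cycles remains.

We keep the induction of \cite{aak} and prove the step without any of these tools. Our configuration space is a Euclidean ball. The direction of a point in the ball encodes a partition into $p$ parts, and its distance from the center is the parameter along a path of convex bodies. An additional component of the test map, given by an integral formula, rules out the degenerate partitions. The step then follows from the classical Theorem~\ref{theorem:sphere} on equivariant maps of a sphere to itself.

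Besides the induction, we borrow the following ideas. Describing a partition by a tuple of affine functions, and letting the test map equalize the measure, comes from Karasev \cite{kar}. Sober\'on \cite{sob} allowed coinciding Voronoi centers in order to apply Dold's theorem; he equalized measures only, so that degenerate partitions could be handled by additivity. Karasev and Volovikov \cite[Section~5]{kv} estimated the genus of configuration spaces by observing that $\mathbb Z/p$ acts freely on the patterns of coincidence of $p$ points, and that these patterns form only $p-2$ levels. Our Lemma~\ref{lemma:coincidence} turns their observation into a single map. The same patterns appear in the cohomological proof for prime $m$ in \cite{blz}.

\subsection*{Organization of the paper}
In Section~\ref{section:tools} we recall standard facts and prove two lemmas on equivariant maps. In Section~\ref{section:arbitrary} we reduce Theorem~\ref{theorem:main} to the induction step, Lemma~\ref{lemma:step}, which is proved in Section~\ref{section:step}. Appendix~\ref{section:higher} treats higher dimensions.

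\section{Convex bodies and equivariant maps}
\label{section:tools}

\subsection{Common facts about convex bodies}
\label{subsection:convex}

The non-empty compact convex subsets of $K$ form a compact metric space $\mathcal C$, by the Blaschke selection theorem; see \cite[Section~1.8]{sch}. Let $C^n\to C$ in $\mathcal C$. Since the support functions converge uniformly, a point outside $C$ is outside $C^n$ for large $n$, and an interior point of $C$ is an interior point of $C^n$ for large $n$. As $\mu(\partial C)=0$, dominated convergence shows that $\mu$ is continuous on $\mathcal C$. Hence
\[
\mathcal K=\{C\in\mathcal C : \mu(C)>0\}
\]
is open in $\mathcal C$. It contains $K$ and consists of convex bodies. It is also locally path-connected, because the Minkowski combinations $(1-s)C+sC'$, $s\in[0,1]$, join $C$ to $C'$ in $\mathcal C$ and are no farther from $C$ than $C'$ is.

\subsection{A Borsuk--Ulam type lemma for a ball}

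Let $p$ be a prime and $G=\mathbb Z/p$. The next theorem is classical, see \cite{bss,dold}. We recall its standard proof for completeness.

\begin{theorem}
\label{theorem:sphere}
Let $G$ act orthogonally on a Euclidean space $U$, $\dim U\ge 2$, and freely on its unit sphere $S$. Then every continuous equivariant map $F:S\to S$ is surjective.
\end{theorem}

\begin{proof}
The equivariant map $S\times[0,1]\to U$, $(x,s)\mapsto(1-s)x+sF(x)$, is a section of a vector bundle over the manifold $(S/G)\times[0,1]$. So it can be approximated by a smooth equivariant map with regular value $0$. The number of zeros of the latter, counted with signs, is $\pm(\deg F-1)$. An element of $G$ changes the orientations of $S$ and $U$ in the same way, so the zeros come in orbits of $p$ points of equal sign. Thus $\deg F\equiv 1\pmod p$, and in particular $\deg F\neq 0$.
\end{proof}

For a Euclidean space $E\neq 0$ put
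\[
V=\{(z_1,\ldots,z_p)\in E^p : z_1+\dots+z_p=0\},
\]
and let $W\subset\mathbb R^p$ be this space for $E=\mathbb R$, so that $\dim W=p-1$. The group $G$ acts on $V$ by cyclic shifts of the indices. Since $p$ is prime, the action is free away from the origin. A basis of $E$ identifies $V$ equivariantly with $W^{\dim E}$. Let $B$ be the closed unit ball of $V$. The following is a variant of Borsuk's theorem for the boundary of a symmetric neighborhood of the origin.

\begin{lemma}
\label{lemma:ball}
Let $\Phi:B\to V$ be a continuous equivariant map whose image lies in a finite union of proper linear subspaces. Let $h:B\to\mathbb R$ be a continuous invariant function with $h(0)\le 0$ and $h\ge 0$ on $\partial B$. Then $\Phi$ and $h$ have a common zero.
\end{lemma}

\begin{proof}
Assume the contrary. Put $h_\pm=\max(\pm h,0)$, and on the unit sphere of $V\oplus V$ consider the equivariant map
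\[
F(z,w)=\bigl(\Phi(z),\ h_+(z)\,z+h_-(z)\,w\bigr)\in V\oplus V.
\]
If $h(z)>0$ then $z\neq 0$. If $h(z)<0$ then $|z|<1$, and so $w\neq 0$. If $h(z)=0$ then $\Phi(z)\neq 0$. In every case $F(z,w)\neq 0$, so $F/|F|$ is an equivariant map of the sphere to itself. It misses $(v,0)$ for any unit vector $v$ outside the given subspaces, contrary to Theorem~\ref{theorem:sphere}.
\end{proof}

\subsection{A map that detects coinciding points}

\begin{lemma}
\label{lemma:coincidence}
There is a continuous equivariant map $u:V\to W$ such that

i$)$ the image of $u$ lies in a finite union of proper linear subspaces of $W$;

ii$)$ if $z\neq 0$ and $u(z)=0$, then $z_1,\ldots,z_p$ are pairwise distinct.
\end{lemma}

\begin{proof}
Call a partition of $\{1,\ldots,p\}$ into $k$ blocks a \emph{pattern} if $1<k<p$. The group $G$ acts on the patterns and preserves $k$. The action is free: a pattern fixed by a non-trivial element is fixed by all of $G$, which then permutes its blocks transitively, and so $k$ divides $p$.

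We assign a vector $a(\pi)\in W$ to every pattern $\pi$, one orbit at a time. Let $A$ be the union of all linear subspaces spanned by at most $p-2$ of the vectors assigned so far, including the zero subspace. This set is $G$-invariant and is not the whole $W$. For a pattern $\pi$ in a new orbit choose $a(\pi)\notin A$, and put $a(g\pi)=g\,a(\pi)\notin A$ for $g\in G$. As a result, any $p-1$ or fewer patterns from different orbits receive linearly independent vectors. For the two partitions that are not patterns put $a(\pi)=0$.

For $z\in V$ and $r>0$, join the indices $i$ and $j$ by an edge if $|z_i-z_j|<r$. Let $\pi_r(z)$ be the partition of the indices into the connected components of this graph (the single-linkage clustering of the points). Define
\[
u(z)=\int_0^\infty a(\pi_r(z))\,dr.
\]
The integrand is a bounded step function that vanishes for $r>\max|z_i-z_j|$. If $z^n\to z$ and $r$ is not one of the distances $|z_i-z_j|$, then $\pi_r(z^n)=\pi_r(z)$ for large $n$. Hence $u$ is continuous, and it is equivariant by construction.

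As $r$ grows, the blocks of $\pi_r(z)$ only merge. So the distinct patterns among the $\pi_r(z)$ have distinct numbers of blocks. Therefore there are at most $p-2$ of them, and they lie in different orbits. Thus $u(z)$ is a combination of at most $p-2$ linearly independent vectors $a(\pi)$, which proves (i).

If $z\neq 0$, then the $z_i$ are not all equal, because their sum is zero. If two of them coincide, then $\pi_r(z)$ is one and the same pattern for all small $r$. The vector of this pattern has a positive coefficient in the combination, so $u(z)\neq 0$. This proves (ii).
\end{proof}

For $p=2$ there are no patterns, and the lemma holds with $u=0$.

\section{Proof for arbitrary $m$}
\label{section:arbitrary}

This section follows \cite[Section~4]{aak}; the separating sets below play the role of the graphs of the nice multivalued functions there. We call $\mathcal K\times\{-1\}$ the \emph{bottom} and $\mathcal K\times\{1\}$ the \emph{top} of the cylinder $\mathcal K\times[-1,1]$.

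\begin{definition}
A subset $Z$ of the cylinder is \emph{separating} if it is closed in the cylinder and meets every path from the bottom to the top. We denote by $Z_m$ the set of points $(C,y)$ of the cylinder for which $C$ has a partition into convex bodies $C_1,\ldots,C_m$ with
\[
\mu(C_i)=\mu(C)/m\quad\text{and}\quad (C_i,y)\in Z\quad\text{for all } i.
\]
\end{definition}

\begin{lemma}
\label{lemma:step}
If $Z$ is separating and $p$ is a prime, then $Z_p$ is separating.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:main} assuming Lemma~\ref{lemma:step}]
Replacing $f$ with $\tanh f$, we may assume $|f|<1$. The graph $Z=\{(C,f(C)) : C\in\mathcal K\}$ is then separating, by the intermediate value theorem. Write $m=p_1\cdots p_n$ with prime $p_i$. By the lemma the set $(\ldots(Z_{p_1})_{p_2}\ldots)_{p_n}$ is separating, and by definition it is contained in $Z_m$. Hence $Z_m$ meets the path $\{K\}\times[-1,1]$ at some point $(K,y)$. This gives a partition of $K$ into $m$ convex bodies of equal measure, on each of which $f$ equals $y$.
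\end{proof}

\section{Proof of Lemma \ref{lemma:step}}
\label{section:step}

\begin{claim}
\label{claim:closed}
The set $Z_p$ is closed in the cylinder.
\end{claim}

\begin{proof}
Let $(C^n,y^n)\in Z_p$ converge to a point $(C,y)$ of the cylinder. After passing to a subsequence, the corresponding parts $C_i^n$ converge to some $C_i\in\mathcal C$, whose union is $C$. By Section~\ref{subsection:convex}, the $C_i$ have disjoint interiors and $\mu(C_i)=\mu(C)/p>0$. So the points $(C_i,y)$ lie in the cylinder, and hence in its closed subset $Z$.
\end{proof}

It remains to show that $Z_p$ meets a given path $(K_t,y_t)$, $t\in[0,1]$, with $y_0=-1$ and $y_1=1$. We reparametrize the path so that it is constant for $t\le 1/2$.

As in \cite{aak}, we describe $Z$ by a signed distance function. Give the cylinder a product metric, and note that $Z\neq\emptyset$. Put
\[
\phi(C,y)=\pm\dist\bigl((C,y),Z\bigr),
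\]
with the minus sign exactly when $(C,y)$ can be joined to the bottom by a path avoiding $Z$. The cylinder is locally path-connected, so the sign is locally constant outside $Z$. Therefore $\phi$ is a bounded continuous function and, since $Z$ is separating,
\begin{equation}
\label{equation:phi}
\phi^{-1}(0)=Z,\qquad \phi(C,-1)\le 0\le\phi(C,1)\quad\text{for all } C\in\mathcal K.
\end{equation}

Now let $E$ be the three-dimensional space of affine functions on $\mathbb R^2$, with any Euclidean norm. Then $V\cong W^3$. For $z=(z_1,\ldots,z_p)\in B$ put
\[
C_i(z)=\{x\in K_{|z|} : z_i(x)\ge z_j(x)\ \text{for all } j\},\qquad
\delta(z)=\min_{i\neq j}|z_i-z_j|.
\]
The cells $C_i(z)$ are compact, convex, possibly empty, and cover $K_{|z|}$. When $\delta(z)>0$, each set $\{x : z_i(x)=z_j(x)\}$ with $i\neq j$ is a line or is empty, so the cells overlap only in sets of Lebesgue measure zero. Define $\alpha,\beta:B\to\mathbb R^p$ by
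\[
\alpha_i(z)=\delta(z)\,\mu(C_i(z)),\qquad
\beta_i(z)=
\begin{cases}
\alpha_i(z)\,\phi\bigl(C_i(z),y_{|z|}\bigr)&\text{if }\alpha_i(z)>0,\\
0&\text{if }\alpha_i(z)=0.
\end{cases}
\]

\begin{claim}
\label{claim:continuous}
The maps $\alpha$ and $\beta$ are continuous on the whole ball $B$.
\end{claim}

\begin{proof}
Let $z^n\to z$. If $\delta(z)=0$, then $0\le\alpha_i(z^n)\le\delta(z^n)\mu(K)\to 0$. If $\delta(z)>0$, consider a point $x\notin\partial K_{|z|}$ at which the values $z_1(x),\ldots,z_p(x)$ are distinct. Lebesgue almost every point has this property, and for such a point
\begin{equation}
\label{equation:cells}
x\in C_i(z^n)\iff x\in C_i(z)\qquad\text{for all large } n.
\end{equation}
By dominated convergence $\mu(C_i(z^n))\to\mu(C_i(z))$. So $\alpha_i$ is continuous.

Since $\phi$ is bounded, $\beta_i$ is continuous wherever $\alpha_i$ vanishes. Let $\alpha_i(z)>0$. Then $C_i(z)$ belongs to $\mathcal K$, as does $C_i(z^n)$ for large $n$, and we need to check that $C_i(z^n)\to C_i(z)$. By compactness of $\mathcal C$ it suffices to identify the limit $C$ of an arbitrary convergent subsequence. Passing to the limit in the definition of the cells gives $C\subseteq C_i(z)$. By \eqref{equation:cells}, the closed set $C$ contains almost every point of the convex body $C_i(z)$. Hence $C=C_i(z)$.
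\end{proof}

Let $P:\mathbb R^p\to W$ be the orthogonal projection; its kernel consists of the vectors with all coordinates equal. With $u$ from Lemma~\ref{lemma:coincidence}, put
\[
\Phi(z)=\bigl(u(z),\,P\alpha(z),\,P\beta(z)\bigr)\in W^3\cong V,\qquad
h(z)=\sum_{i=1}^p\beta_i(z)-\max\bigl(\tfrac12-|z|,\,0\bigr).
\]
A cyclic shift of the $z_i$ preserves $|z|$ and $\delta(z)$ and shifts the cells, so $\Phi$ is equivariant and $h$ is invariant. By Lemma~\ref{lemma:coincidence}(i), the image of $\Phi$ lies in a finite union of proper subspaces. By \eqref{equation:phi}, we have $h(z)<0$ for $|z|<1/2$, where $y_{|z|}=-1$, and $h(z)\ge 0$ for $|z|=1$. So Lemma~\ref{lemma:ball} gives a common zero $z$ of $\Phi$ and $h$, and $t=|z|$ is at least $1/2$. We read the equations in turn.

\begin{itemize}
\item
Since $z\neq 0$ and $u(z)=0$, Lemma~\ref{lemma:coincidence}(ii) gives $\delta(z)>0$. So the cells partition $K_t$.
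\item
Since $P\alpha(z)=0$, every cell has measure $\mu(K_t)/p>0$. So the cells are convex bodies, and all $\alpha_i(z)$ are positive.
\item
Since $P\beta(z)=0$ and $h(z)=0$, the numbers $\beta_i(z)$ are equal and sum to zero. So $\phi(C_i(z),y_t)=0$, that is, $(C_i(z),y_t)\in Z$ for every $i$.
\end{itemize}

Thus $(K_t,y_t)\in Z_p$. Lemma~\ref{lemma:step} is proved, and with it Theorem~\ref{theorem:main}.\qed

\section{Appendix: The higher-dimensional result}
\label{section:higher}

Each additional dimension adds a summand $W$ to $V$, which can be spent on one more measure. This recovers the higher-dimensional theorem of \cite{aak}.

\begin{theorem}[\cite{aak}]
Let $K\subset\mathbb R^d$, $d\ge 2$, be a convex body, let $\mu_1,\ldots,\mu_{d-1}$ be finite nonzero absolutely continuous measures on $K$, and let $f$ be a continuous real function of a convex body contained in $K$. Then for every $m\ge 2$ there is a partition of $K$ into $m$ convex bodies on which each of $\mu_1,\ldots,\mu_{d-1},f$ takes equal values.
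\end{theorem}

\begin{proof}
Section~\ref{section:tools} does not depend on the dimension. Define $\mathcal K$ using $\mu=\mu_1$, and in the definition of $Z_m$ require $\mu_k(C_i)=\mu_k(C)/m$ for every $k$. The deduction in Section~\ref{section:arbitrary} is unchanged, and Claim~\ref{claim:closed} holds because every $\mu_k$ is continuous on $\mathcal C$.

In Section~\ref{section:step} let $E$ be the space of affine functions on $\mathbb R^d$, so that $V\cong W^{d+1}$ and lines become hyperplanes. Put $\alpha^k_i(z)=\delta(z)\mu_k(C_i(z))$, and define $\beta$ and $h$ as before, with $\alpha=\alpha^1$. The proof of Claim~\ref{claim:continuous} shows that all these maps are continuous. Lemma~\ref{lemma:ball} applies to $h$ and
\[
\Phi=\bigl(u,\,P\alpha^1,\ldots,P\alpha^{d-1},\,P\beta\bigr):B\to W^{d+1}\cong V.
\]
At a common zero the three conclusions listed above hold, and the additional equations $P\alpha^k(z)=0$ say that the cells have equal measures $\mu_k$. Hence $(K_t,y_t)\in Z_p$ again.
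\end{proof}

\end{document}
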